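# Transport through a 1D Mott-Hubbard insulator of finite length at arbitrary interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transport through a 1D Mott-Hubbard insulator of length $L$ between Fermi liquid leads is studied in the full inhomogeneous sine-Gordon model. We prove that the zero temperature conductance equals $2e^2/h$ for every interaction, Umklapp strength, length and doping. For a gapped half-filled wire we bound the Matsubara conductance from both sides. It is quantized below, and suppressed above, an energy $T_x$ equal to the squared tunneling bandwidth of the isolated wire, up to subexponential factors. Hence $\ln T_x=-2M/T_L+o(L)$, where $2M$ is the exact gap, $T_L=v_c/L$ and $v_c$ is the charge velocity. For strong repulsion a one-loop calculation also fixes the prefactor: $T_x\simeq1.087\,Me^{-2M/T_L}$.

---

Correlated 1D insulators have been observed in carbon nanotubes [1] and in short lattices of cold fermions connected to reservoirs [2]. How such a wire conducts at low energy is an old question. Forward scattering alone leaves the conductance at $G=1/\pi$ [3] (we set $e=\hbar=k_B=1$). Perturbation theory in the Umklapp scattering gives the same value at zero temperature [4], whereas mappings onto massive free fermions give a strongly suppressed one [5]. Ponomarenko and Nagaosa [6] argued that the quantized value survives a large gap, but only below an energy $T_x\propto T_Le^{-2M/T_L}$. They fixed the interaction constant at its free fermion value $g=1/2$ and replaced the wire by a point scatterer. A dilute instanton gas [7] (see also [8]) extended the picture to other $g$ but gave a different answer, $T_x\propto\sqrt{T_LM}\,e^{-2M/T_L}$. Later treatments of gapped wires [9] also rest on free fermion points or semiclassics. The closest rigorous work we know [10] shows that a barrier is invisible at large scales when the leads are sufficiently attractive. It addresses neither Fermi liquid leads nor the crossover energy.

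In this paper we treat the model without a free fermion point, a point scatterer or a dilute gas. We prove that the conductance is always quantized at zero energy. We then prove the exponent of $T_x$ predicted in [6,7], with the exact soliton mass, together with the law $G\sim T_x/T$ above $T_x$. These results concern the conductance at Matsubara frequencies and are stated in Eqs. (3)-(6). Finally we calculate the prefactor of $T_x$ for $g\ll1$. It contains no power of $L$, in contrast to both earlier estimates.

The physical picture is that of [6,7]. Charge crosses the wire in rare unit steps with an amplitude $\Lambda\sim e^{-M/T_L}$. The leads reduce this amplitude by $b^{-1/2}$ whenever the time scale grows by a factor $b$. The weight of a step within a time $r$ therefore grows as $\Lambda\sqrt r$ and reaches unity at $r\sim\Lambda^{-2}$. To control this picture we use the fact that stiffening the action can only lower the conductance. We place the model between a softer one, whose renormalization can be followed scale by scale, and a stiffer one, which is exactly solvable. Comparisons of this kind have been used for long-range height chains [10,11].

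Near half filling only the charge mode is backscattered. We describe it by the excess charge $Q_x$ to the left of the point $x$, which is $\phi_c/(\sqrt2\pi)$ in the notation of [6]. With a lattice cutoff of unit spacing and $v_F=1$, the Euclidean action is

$$
S=\int_0^{1/T}\!d\tau\Big\{\sum_x\frac{\pi}{4g_x}\Big[\frac{\dot Q_x^2+\dot Q_{x+1}^2}{2v_x}+v_x(Q_{x+1}-Q_x)^2\Big]-\sum_{x=0}^Lu_x\cos(2\pi Q_x+\alpha_x)\Big\}.\tag{1}
$$

On the links of the leads $g_x=v_x=1$. Doping enters through the phases $\alpha_x$, which vanish at half filling. Integrating out a lead adds $\frac T2\sum_\omega K(\omega)|Q_{s,\omega}|^2$ at its contact $s=0,L$, where

$$K=\tfrac\pi2\sinh\kappa\ge\tfrac\pi2|\omega|,\qquad 2\sinh(\kappa/2)=|\omega|.$$

The voltage couples to $Q=(Q_0+Q_L)/2$. With $Q_\omega=\int Qe^{i\omega\tau}d\tau$, the Kubo conductance at $\omega=2\pi nT>0$ is

$$
G(i\omega)=\omega T\langle|Q_\omega|^2\rangle=\frac2\pi\int_0^\infty d\nu\,\frac{\omega\,{\rm Re}\,G(\nu)}{\omega^2+\nu^2}.\tag{2}
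$$

It is the average of the ac conductance over a window of width $\omega$. The limit $T\to0$ at fixed $\omega$ is included below.

**(I)** *For any $L$, $g_x>0$, $v_x>0$ and $u_x\ge0$ there is $T_->0$, independent of the temperature and of the phases $\alpha_x$, such that*

$$
\frac{T_-}{T_-+\omega}\le\pi G(i\omega)\le1+\omega,\qquad\omega\le1/4.\tag{3}
$$

*In particular, the zero temperature dc conductance $\lim_{\omega\to0}G(i\omega)$ equals $1/\pi$.*

Now let the wire be uniform and half filled, with $g\le v_c\le1/g$. This includes the usual case $v_c=1/g$. The Hamiltonian of the isolated wire $0\le x\le L$ is invariant under the common shift $Q_x\to Q_x+1$. Its Bloch bands are the spectra of the operators $H(\theta)$, which act on shift-periodic functions and have $\theta/2$ subtracted from the momenta of $Q_0$ and $Q_L$. We count energy from the ground state of $H(0)$, so that $H(\theta)\ge0$. Let $E(\theta)$ be the lowest band and $\Lambda_L=\max E(\theta)$ its width.

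In the spirit of Kohn [12], we call the wire a *Mott insulator* if

- all other levels of $H(\theta)$ lie above some $\Delta>0$ independent of $L$;
- $\Lambda_L=\exp[-M/T_L+o(L)]$ with $0<M<\infty$.

These are the standard finite-size properties of the massive phase, and in the continuum limit $M$ is the soliton mass [13]. We take them as the definition of the insulator and do not derive them from $g$ and $u$. Below, $c$ and $C$ are positive constants independent of $L$, $T$ and $\omega$.

**(II)** *For a Mott insulator and large $L$, put $\ell=\lceil\sqrt{L\ln L}\,\rceil$ and*

$$T_-=\Lambda_{L+2\ell}^2\,e^{-C\ell},\qquad T_+=\Lambda_L^2\,e^{C\sqrt L},\qquad T_*=e^{-C\sqrt L}.$$

*Then at every temperature*

$$\pi G(i\omega)\ge T_-/(T_-+\omega)\qquad\text{for }\omega\le c/L,\tag{4}$$

$$\pi G(i\omega)\le\sqrt{T_+/\omega}+\omega/T_*\qquad\text{for all }\omega,\tag{5}$$

$$\pi G(i\omega)\le T_+/\omega+\omega/T_*\qquad\text{for }\omega=2\pi T.\tag{6}$$

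Thus any energy $T_x\le T_*/4$ at which $\pi G=1/2$ lies between $T_-$ and $16T_+$, and $\ln T_x=-2M/T_L+o(L)$. Moreover $G(2\pi iT)=e^{o(L)}T_x/T$ for $T_x\le T\le\sqrt{T_x}$. The term $\omega/T_*$ allows for the displacement current. The bound (4) remains valid at any doping.

Our main tool is a set of known correlation inequalities [14]. Consider a weight $\exp[-\frac12(\varphi,\mathsf A\varphi)+\sum_au_a\cos(X_a+\alpha_a)]$ on $\mathbb R^n$, with $\mathsf A>0$, $u_a\ge0$ and linear forms $X_a$. Our path integrals are limits of such integrals; an integer constraint is a limit $u_a\to\infty$. Unlabeled averages in (7) and (8) have $\alpha_a=0$, and $\langle\cdot\rangle_G$ is the Gaussian average. For linear forms $X,Y$,

$$\langle\cos X\rangle_\alpha\le\langle\cos X\rangle,\qquad\langle\cos X\cos Y\rangle\ge\langle\cos X\rangle\langle\cos Y\rangle,\tag{7}$$

$$\langle e^X\rangle\le e^{\langle X^2\rangle_G/2}.\tag{8}$$

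To obtain (7), take two copies and pass to $\varphi_\pm=(\varphi'\pm\varphi)/2$. Use $\cos X+\cos(X'+\alpha)=2\cos(X_++\alpha/2)\cos(X_-+\alpha/2)$ and $\cos X-\cos X'=2\sin X_+\sin X_-$. After the exponential is expanded, every term is a square. For (8), complete the square and note that phases can only lower the partition function.

Expanding (7) for small $X$ has two consequences. First, phases can only raise $\langle X^2\rangle$, so $G(i\omega)$ is smallest at half filling. Second, at half filling $\langle X^2\rangle$ decreases when the weight is multiplied by a non-negative function whose Fourier transform is non-negative. We call this *stiffening*. Examples are Gaussian factors, factors $e^{u\cos X}$, and the constraints $X=0$ or $X\in\mathbb Z$.

The upper bound in (3) is simpler. Replace $Q_s$ by $Q_s+f(\tau)$ in the two springs joining the wire to the leads. A constant $f$ is removed by shifting the leads. By the Lehmann representation, the response at $\omega\ne0$ does not exceed the static one, so the second variation of $\ln Z[f]$ is non-positive. After the leads are integrated out this reads $\pi(1-e^{-\kappa})T\langle|Q_\omega|^2\rangle\le1$. Hence $\pi G\le e^{\kappa/2}\le1+\omega$.

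**1. *High energies* $\omega>T_+$** - We prove (5) and (6). At half filling (8) gives $\pi G\le1$, so we may assume $T_+\le\omega\le T_*$. Put $\Lambda=\Lambda_L$, $b=\lceil e^{\sqrt L}\rceil$ and $w=AL$, with a large constant $A$. Write $\pi/\omega=r_0b^{k_*}$ with $bw\le r_0<b^2w$. Then $7\le k_*\le C\sqrt L$.

Cut the time circle into blocks of length $\pi/\omega$, and divide these repeatedly into $b$ equal parts, as in Dyson's hierarchical model [15]. A block of level $k$ has length $r_0b^k$. The first and last intervals of length $w$ in each block of level 0 are called margins. Let $\bar Q$ be the average of $Q$ over a block with all margins removed. The action of the leads is at least

$$
S_O[Q]=\frac\pi2T\sum_\omega|\omega||Q_\omega|^2=\frac14\iint\frac{(\pi T)^2[Q(\tau)-Q(\tau')]^2}{\sin^2\pi T(\tau-\tau')}\,d\tau d\tau'.\tag{9}
$$

Sort the pairs $(\tau,\tau')$ by the smallest block containing both, and apply Jensen's inequality. This gives $S_O\ge\sum_BS_B$, with

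$$
S_B=\frac12\sum_{i<j}J_{ij}(\bar Q_j-\bar Q_i)^2,\qquad J_{ij}=\frac{(1-2w/r_0)^2}{(j-i+1)^2},
$$

where $i,j$ label the $b$ parts of $B$. We keep $S_B$ only for levels $\ge7$. We also allow a winding $Q_x(1/T)=Q_x(0)+W$ with $W\in\mathbb Z$. The true model is a stiffening of this one.

Let $h(\tau)$ rise from 0 to 1 across a block, uniformly outside the margins and not at all on them. Let $\mathcal T_k(\theta,\gamma)$ be the evolution operator of the wire across a block of level $k$, with the extra path weight $\exp[-\sum S_B+i\int(\theta+\gamma h)\,dQ]$. The sum runs over the block and its sub-blocks. We normalize by $\|\mathcal T_k(0,0)\|=1$, using the Hilbert-Schmidt norm throughout. Then

$$
F_k(\theta,\gamma)\equiv\|\mathcal T_k(\theta,\gamma)\|^2=\langle\cos(\theta W+\gamma Y)\rangle_k\le1.
$$

The average is taken on a ring of two blocks, and $Y=\bar Q_2-\bar Q_1$. We follow the three numbers

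$$p_k=\langle W^2\rangle_k,\qquad s_k=\langle Y^2\rangle_k,\qquad s_k^0=\langle Y^2\,\delta_{W,0}\rangle_k.$$

Write $e^{-S_B}=\mathbb E\exp[i\sum a_{ij}(\bar Q_j-\bar Q_i)]$ with independent Gaussian $a_{ij}$ of variance $J_{ij}$. Set $a_{ij}=0$ below level 7. With a normalization $\mathcal N_k$, we get the time-ordered product

$$
\mathcal N_k\mathcal T_{k+1}(\theta,\gamma)=\mathbb E\prod_{l=1}^b\mathcal T_k\Big(\theta+\gamma\frac{l-1}b+\theta_l,\ \frac\gamma b+\gamma_l\Big).\tag{10}
$$

Here $\theta_l=\sum_{i<l\le j}a_{ij}$ and $\gamma_l=\theta_{l+1}-\theta_l$, so that $\theta_1=\theta_{b+1}=0$ and $\mathbb E\gamma_l^2\le2$.

The gap makes these operators nearly of rank one. Let $\psi_\theta$ be the ground state of $H(\theta)$ and $P_\theta$ its projector, and put $\epsilon_k=\sup\|(1-P_{\theta+\gamma})\mathcal T_k(\theta,\gamma)\|$. The operator $\mathcal T_0$ ends with the factor $e^{-wH(\theta+\gamma)}$. The Golden-Thompson inequality gives ${\rm Tr}\,e^{-H(\theta)}\le e^{CL}$, so $\epsilon_0\le e^{CL-\Delta w}$. By (10), $\epsilon_{k+1}\le2\epsilon_k$ as long as $\mathcal N_k\ge1/2$, which is checked below. Taking adjoints gives the same bound at the other end of the block.

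In the momentum representation $e^{-tH(\theta)}$ preserves positivity: the springs act as a Laplacian and the cosines as hopping of negative sign. Hence $\mathcal T_k$ preserves positivity, $\psi_\theta$ can be chosen non-negative there, and $\langle\psi_{\theta+\gamma}|\mathcal T_k|\psi_\theta\rangle\ge0$. It follows that

$$
\Big\|\mathcal T_k(\theta,\gamma)-\sqrt{F_k(\theta,\gamma)}\,|\psi_{\theta+\gamma}\rangle\langle\psi_\theta|\Big\|\le4\epsilon_k.\tag{11}
$$

Adjacent states in (10) match, so each operator there may be replaced by $\sqrt{F_k}$, with total error $4b\epsilon_k$. In particular $\mathcal N_k\ge1/2$ below level 7.

These errors are harmless for second moments. By (8), $W$ and $Y$ have Gaussian tails with variance at most $Cr_0b^k\le e^{CL}$. A second difference with step $\delta^{1/4}$ then turns an error $\delta$ in a characteristic function into an error $e^{CL}\sqrt\delta$ in a second moment. We fix $A$ so that all such errors are at most $\eta\equiv\Lambda^2$.

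First omit the topmost $S_B$, which can only raise variances, also at fixed $W=0$. By (10) and (11), the characteristic function of $(W,Y)$ is then, up to these errors, that of

$$W'=\sum_lW_l,\qquad Y'=\sum_lU_l,\qquad U_l=[(l-1)W_l+Y_l]/b,$$

where $(W_l,Y_l)$ are $b$ independent copies from level $k$. Therefore

$$p_{k+1}\le bp_k+\eta,\qquad s_{k+1}\le2s_k/b+2bp_k+\eta.\tag{12}$$

Next consider $W'=0$. The event that all $W_l$ vanish contributes at most $s_k^0/b$ to $\langle Y'^2\delta_{W',0}\rangle$. Otherwise at least two $W_l$ are nonzero. We then use $Y'^2\le b\sum U_l^2$, and note that for each $l$ some other $W_{l'}$ is nonzero. That event is independent of $U_l$ and has probability at most $bp_k$. For $bp_k\le1/4$ we obtain

$$s^0_{k+1}\le2s^0_k/b+4b^3p_k(p_k+s_k)+\eta.\tag{13}$$

The leads improve the first inequality in (12). We claim that for $k\ge6$ and $p_k+s_k\le b^{-2}$,

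$$\mathcal N_k\ge1/2,\qquad p_{k+1}\le C_1\sqrt b\,p_k+\eta.\tag{14}$$

To prove this, write $p,s,F$ for $p_k,s_k,F_k$. We have

$$
\mathcal N_k\sqrt{F_{k+1}(\theta,0)}=\mathbb E\,\Pi(\theta)+O(b\epsilon_k),\qquad\Pi(\theta)=\prod_l\sqrt{F(\theta+\theta_l,\gamma_l)}.\tag{15}
$$

Since $W$ is an integer, $1-F\le2p+\gamma^2s/2$. Hence $\mathbb E(1-\Pi)\le2b(p+s)\le2/b$, which gives $\mathcal N_k\ge1/2$.

Let primes denote $\theta$-derivatives. Clearly $|F''|\le p$, and (7) gives $F''\ge-pF$. By periodicity $|F'|\le2\pi p\max_\theta F$. Thus $\min_\theta F\ge(1-Cp)\max_\theta F$ and $|F'|\le CpF$. Consequently $\chi=-\frac12(\ln F)''$ obeys $\chi\le Cp$.

Call $\gamma$ good if $F(0,\gamma)\ge1/2$. For good $\gamma$ we also have $|\chi|\le Cp$, and $\gamma_l$ is bad with probability at most $2s$. With $\chi_l=\chi(\theta+\theta_l,\gamma_l)$,

$$
-\Pi''\le\Pi\sum_l\chi_l\le\sum_l\Big[\chi_l1_{\gamma_l\,\rm good}+Cp\,(1-\Pi+1_{\gamma_l\,\rm bad})\Big].
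$$

The variable $\theta_l$ contains the term $\sum_{i<l<j}a_{ij}$, which is independent of the rest of $\theta_l$ and of $\gamma_l$. Its variance is

$$V_l=\sum_{i<l<j}J_{ij}\ge\ln\min(l,b+1-l)-C.$$

The function $\chi$ is periodic in $\theta$ with zero mean. Averaging its Fourier series over this term gives $|\mathbb E\chi_l1_{\gamma_l\,\rm good}|\le Cp\,e^{-V_l/2}$. Since $\sum_le^{-V_l/2}\le C\sqrt b$,

$$-\mathbb E\,\Pi''\le Cp\,[\sqrt b+b^2(p+s)]\le C\sqrt b\,p$$

uniformly in $\theta$. A second difference of (15) at $\theta=0$, with $1-F_{k+1}\le2(1-\sqrt{F_{k+1}})$, yields (14).

It remains to iterate. At level 0, $F_0(\theta,0)=e^{-2r_0E(\theta)}+O(\epsilon_0)$. Averaging over $\theta$ gives $\Pr(W\ne0)\le2r_0\Lambda+O(\epsilon_0)$. Cutting the Gaussian tail at $W^2=CLr_0$, we find $p_0\le b^5\Lambda$. Also $s_0^0\le s_0\le b^3$.

Put $\bar p_k=b^{12}\Lambda(C_2\sqrt b)^k$ with $C_2=C_1+4$. Since $k\le C\sqrt L$, we have $\bar p_k\le e^{C\sqrt L}\Lambda/\sqrt\omega$. This is at most $b^{-4}$ if the constant in $T_+$ is large enough. Induction, with (12) for the first six steps of $p_k$ and (14) afterwards, now gives

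$$p_k\le\bar p_k,\qquad s_k\le b^3(2/b)^k+b\bar p_k,\qquad s_k^0\le b^3(6/b)^k+b^4\bar p_k^2.$$

These bounds imply the condition needed for (14) at every $k\ge6$. At the top level,

$$s_{k_*}\le e^{C\sqrt L}(\omega+\Lambda/\sqrt\omega),\qquad s^0_{k_*}\le e^{C\sqrt L}(\omega+\Lambda^2/\omega).\tag{16}$$

Finally, take $Y=\int fQ\,d\tau$ for two adjacent top blocks in the true model. Its variance is $T\sum_{\omega'\ne0}|f_{\omega'}|^2G(i|\omega'|)/|\omega'|$. For $\omega\le\omega'\le3\omega/2$,

$$|f_{\omega'}|=\frac{4\omega}{\pi\omega'}\sin^2\frac{\pi\omega'}{2\omega}+O(1/b)\ge c.$$

This range contains at least $\omega/4\pi T$ Matsubara frequencies, and $\omega'G(i\omega')$ increases by (2). Hence $G(i\omega)\le C\langle Y^2\rangle$.

For $\omega=2\pi T$ the time circle is the ring of two blocks with $W=0$. Thus $\langle Y^2\rangle\le2s^0_{k_*}$, which proves (6). For $\omega=2\pi nT$ the softer ring contains $2n-2$ further factors $\mathcal T_{k_*}(0,0)$. This operator is Hermitian and lies within $4\epsilon_{k_*}$ of $P_0$, so its leading eigenvalue dominates uniformly in $n$. The characteristic function of $Y$ is therefore $F_{k_*}(0,\gamma)+O(\epsilon_{k_*})$. Thus $\langle Y^2\rangle\le s_{k_*}+\eta$, which proves (5).

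**2. *Low energies* $\omega\ll T_L$** - We prove the lower bounds in (3) and (4) by stiffening the model until it is solvable. By (7) we may set $\alpha_x=0$.

A piece of lead of $\ell$ links with a free end has the kernel $K\tanh\ell\kappa$. Each lead is therefore equivalent to such a stub plus a remainder acting on $Q_s$,

$$0\le K_r=K(1-\tanh\ell\kappa)\le\tfrac\pi2\min(|\omega|,1/\ell).$$

Divide the time circle into $N$ cells of length $w\ge\ell$. Let $R(\tau)$ be the linear interpolation of the values $Q(jw)$, and put $y_s=Q_s-R$. The increments $q_j=Q((j+1)w)-Q(jw)$ sum to zero. In the action of the remainders, the cross term obeys

$$|(R,K_ry_s)|\le\tfrac\pi2\|\dot R\|\|y_s\|\le\tfrac\pi4\Big(\sum q_j^2+\|y_s\|^2/w\Big),$$

with $L^2$ norms. This action is thus at most $S_O[R]+C\sum q_j^2+(C/\ell)\sum_s\|y_s\|^2$.

Put $d(t)=(N/\pi)|\sin(\pi t/N)|$ and $d_{ij}=d(i-j)$. By (9), $S_O[R]=-\frac12\sum_{i,j}q_iq_j\,l_{ij}$, where $l_{ij}$ is the average of $\ln d(t-t')$ over the two cells, with $t=\tau/w$. Since $(\ln d)''=-1/d^2$, we have $|l_{ij}-\ln d_{ij}|\le C/d_{ij}^2$ and $|l_{ii}|\le C$. The action of the remainders is therefore bounded above by the quadratic form

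$$
-\sum_{i<j}q_iq_j\ln d_{ij}+C\sum_jq_j^2+\frac C\ell\int(y_0^2+y_L^2)\,d\tau.\tag{17}
$$

We now stiffen three times:

- We replace the remainders by (17).
- At each time $jw$ we force all $Q_x$ in the wire and the stubs to equal one common integer.
- We insert the triangle functions $\max(0,1-|q_j|/2)$, whose Fourier transforms are non-negative.

Given the $q_j$, the cells are now independent. Let $Z'_q$ be the partition function of a cell with increment $q$, including the last term of (17). Integrating out the cells leaves a neutral gas of charges $q_j=0,\pm1$ with weight

$$
\prod_jz^{|q_j|}\prod_{i<j}d_{ij}^{\,q_iq_j},\qquad z=\tfrac12e^{-C}Z'_1/Z'_0>0.\tag{18}
$$

Lattice log gases are known to be solvable at special couplings [16], and (18) is a lattice form of the tunneling problem of dimension $1/2$ [17]. We derive the formula that we need.

For charges at ordered sites, Cauchy's determinant identity gives $\prod_{i<j}d_{ij}^{q_iq_j}={\rm Pf}[\delta_{q_i,-q_j}/d_{ij}]$. The Pfaffian vanishes for non-neutral sets. Summing over the signs pairing by pairing, we get

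$$Z=\sum_{I}{\rm Pf}\,\mathsf D_I,\qquad\langle q_iq_j\rangle=-\mathsf D_{ij}\,\partial\ln Z/\partial\mathsf D_{ij}.$$

Here $I$ runs over the even subsets of sites, and $\mathsf D$ is antisymmetric with $\mathsf D_{ij}=2z^2/d_{ij}$ for $i<j$. The second formula holds because only pairings that join $i$ to $j$ survive the factor $q_iq_j$.

All even principal Pfaffians of $\mathsf B_{ij}={\rm sgn}(j-i)$ equal 1. The standard identity $\sum_I{\rm Pf}\,\mathsf D_I\,{\rm Pf}\,\mathsf B_I=\det(1-\mathsf{DB})^{1/2}$ thus gives $Z^2=\det(1-\mathsf{DB})$. Both matrices are diagonalized by $e^{ikj}$ with $k=\pi(2n+1)/N\in(0,2\pi)$. Their eigenvalues are

$$\mathsf D(k)=2iz^2(\pi-k),\qquad\mathsf B(k)=i\cot(k/2).$$

By neutrality, $\langle|\sum_jq_je^{i\omega wj}|^2\rangle$ is the variation of $\ln Z$ under $\delta\mathsf D_{ij}=2[1-\cos\omega w(i-j)]\mathsf D_{ij}$. This variation is a second difference of the sawtooth $\mathsf D(k)$. It equals $\pm4\pi iz^2$ within a distance $\omega w$ of the two ends of $(0,2\pi)$ and vanishes elsewhere. Writing $k=\nu w$, with $\nu$ a fermionic Matsubara frequency, we obtain

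$$
\Big\langle\Big|\sum_jq_je^{i\omega wj}\Big|^2\Big\rangle=\sum_{0<\nu<\omega}\frac{4\pi z^2}{\tan(\nu w/2)+2z^2(\pi-\nu w)}.\tag{19}
$$

Within a cell the only couplings are attractive squares of differences. The weight $\rho$ therefore obeys $\rho(\varphi\vee\varphi')\rho(\varphi\wedge\varphi')\ge\rho(\varphi)\rho(\varphi')$, where $\vee$ and $\wedge$ are the pointwise maximum and minimum. Holley's inequality [18] then shows that the field increases stochastically with its boundary values and with $R$. In a cell rising from 0 to 1, the mean of $Q(\tau)$ thus lies in $[0,1]$. An integration by parts shows that the Fourier transform of the mean of $\dot Q$ has modulus at least $1-\omega w$.

The variance of $Q_\omega$ is at least that of its conditional mean given the $q_j$. The sum in (19) has $\omega/2\pi T$ terms, so for $\omega w\le1/2$,

$$
\pi G(i\omega)\ge\frac{(1-\omega w)^2}{1+\omega w/(2\pi z^2)}\ge\frac{T_-}{T_-+\omega},\qquad T_-=\frac{c\min(z,1)^2}{w}.\tag{20}
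$$

Take $\ell=1$ and choose $w\in[1,2]$ so that $1/Tw$ is an integer. Since $z$ is a continuous positive function of $w$, this completes the proof of (I).

To prove (4), take $\ell$ as in (II) and $w\in[AL,2AL]$. The condition $g\le v_c\le1/g$ says that both the masses and the springs of the wire are at least those of the leads. Turning the stubs into wire is therefore one more stiffening, and each cell now holds a uniform wire of length $L+2\ell$.

Let $Z_q$ be the cell partition function without the last term of (17). Then $Z_0'\le Z_0$, and Jensen's inequality gives

$$Z_1'\ge Z_1\exp\Big[-\frac C\ell\int\langle y_0^2+y_L^2\rangle_1\,d\tau\Big],$$

where the subscript denotes the increment. By Holley's inequality the field with increment 1 lies stochastically between the field with increment 0 and that field plus 1. So $\langle Q_s^2\rangle_1\le2\langle Q_s^2\rangle_0+1$. By (8) and a sum over the harmonic modes, $\langle Q_s^2\rangle_0\le C(w/L+\ln L)$. Hence

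$$z\ge c\,(Z_1/Z_0)\,e^{-CL\ln L/\ell}.\tag{21}$$

The ratio $Z_1/Z_0$ is related to the bandwidth through

$$\mathcal Z_w(\theta)\equiv\sum_qZ_qe^{iq\theta}=\sum_ne^{-wE_n(\theta)}|\psi_{n\theta}(0)|^2\le e^{-wE(\theta)/2}\,\mathcal Z_{w/2}(0).$$

The sum over $n$ runs over the eigenstates of $H(\theta)$, evaluated at the flat configuration. The ground state $\psi_0$ has a non-negative Fourier transform, so it is largest at that configuration. Half of its norm lies in the region $\sum(Q_{x+1}-Q_x)^2\le CL$, whose volume is at most $e^{CL}$. Thus $\psi_0(0)^2\ge e^{-CL}$. Comparison with the harmonic chain gives $\mathcal Z_1(0)\le e^{CL}$. The gap then implies $\mathcal Z_{w/2}(0)\le(1+e^{CL-\Delta w/2})\mathcal Z_w(0)$. For large $A$, at the top of the band,

$$\frac{w\Lambda_{L+2\ell}}4\le1-\frac{\mathcal Z_w(\theta)}{\mathcal Z_w(0)}\le4\sum_{q\ge1}\frac{Z_q}{Z_0}.$$

Finally we apply the four functions theorem [18], which turns the above lattice inequality for $\rho$ into the same inequality for its integrals. The boundary values $(0,q-1)$ and $(-1,q)$ have maximum $(0,q)$ and minimum $(-1,q-1)$. Hence $Z_{q-1}Z_{q+1}\le Z_q^2$ and $Z_q/Z_0\le(Z_1/Z_0)^q$. This gives $Z_1/Z_0\ge w\Lambda_{L+2\ell}/20$. Together with (20) and (21), it proves (4).

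**3. *Strong repulsion* $g\ll1$** - The bounds leave the prefactor of $T_x$ open. We calculate it for the half-filled continuum model at leading order in $g$, at a fixed large ratio $m_1/T_L$, where $m_1$ is the plasmon gap. Unlike (I) and (II), this is a semiclassical calculation. We set $v_c=1$.

The action of the wire is of order $1/g$, while that of the leads is of order 1. At leading order the instanton is therefore that of a wire with free ends, $Q=(2/\pi)\arctan e^{m_1\tau}$. Its action is $M_0L$, with $M_0=m_1/\pi g$. The leads enter only through their action on this path.

The spatial modes have $k_n=\pi n/L$, and each sees the potential $-2m_1^2\,{\rm sech}^2m_1\tau$. Its determinant ratio is $(\Omega_n-m_1)/(\Omega_n+m_1)$, with $\Omega_n^2=m_1^2+k_n^2$. For $n=0$ the ratio is $1/4m_1^2$ once the zero mode is removed. The fugacity per unit time is

$$\lambda=2m_1\sqrt{\frac{M_0L}{2\pi}}\,\exp\Big[-M_0L+\sum_{n\ge1}{\rm arsinh}\frac{m_1}{k_n}\Big].$$

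At small $k$ the summand is $\ln(2m_1/k)$ plus a smooth even function. By Stirling's formula, the sum then equals $(L/\pi)\int_0^\infty{\rm arsinh}(m_1/k)\,dk-\frac12\ln(4m_1L)$ for $m_1L\gg1$. The integral, with the normal ordering counterterm, replaces $M_0$ by the one-loop soliton mass $M=M_0-m_1/\pi$ [19]. The logarithm cancels the factor $\sqrt L$ of the zero mode:

$$\lambda=\sqrt{Mm_1/2\pi}\;e^{-M/T_L}.\tag{22}$$

By (9), the leads give an instanton and an anti-instanton at a distance $t\gg1/m_1$ the action

$$\int_0^\infty\frac{d\omega}\omega\,\frac{1-\cos\omega t}{\cosh^2(\pi\omega/2m_1)}=\ln\omega_ct,\qquad\omega_c=\frac{m_1}\pi\,2^{-4/3}e^{-12\zeta'(-1)}.$$

The constant follows by expanding $\int_0^\infty x^{s-1}{\rm sech}^2x\,dx=2^{2-s}(1-2^{2-s})\Gamma(s)\zeta(s-1)$ at $s=0$.

The instantons thus form the continuum limit of the gas (18), with $z^2/w=\lambda^2/\omega_c$. Equation (19) becomes

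$$\pi G(i\omega)=\frac{2\pi T}\omega\sum_{0<\nu<\omega}\frac{2T_x}{2T_x+\nu},\qquad T_x=\frac{2\pi\lambda^2}{\omega_c}.$$

Its continuation to $\omega=0$ is $G=(T_x/\pi^2T)\,\psi'(\frac12+T_x/\pi T)$, with $\psi$ the digamma function. This is the scaling function of [6], in the same normalization of $T_x$. The scale is now fully determined:

$$T_x=\pi\,2^{4/3}e^{12\zeta'(-1)}\,Me^{-2M/T_L}\simeq1.087\,Me^{-2M/T_L}.\tag{23}$$

It exceeds the semiclassical estimate of [7] by a factor of order $\sqrt{M/T_L}$, and the form proposed in [6] by a factor of order $M/T_L$.

In summary, a finite wire with Umklapp scattering between Fermi liquid leads has zero temperature conductance $2e^2/h$ for all parameters of the model. For a Mott insulator at any $g$, the width of this resonance is the squared bandwidth of the isolated wire up to factors $e^{o(L)}$. Above it, the conductance at the first Matsubara frequency falls as $T_x/T$ with the same accuracy. For strong repulsion the width is given by (23). Our bounds control frequency averages of the linear conductance. They do not give the nonlinear current or the strict dc limit at finite temperature, and the prefactor at intermediate $g$ remains open.

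---

[1] V. V. Deshpande *et al.*, Science **323**, 106 (2009).

[2] M. Lebrat *et al.*, Phys. Rev. X **8**, 011053 (2018).

[3] D. L. Maslov and M. Stone, Phys. Rev. B **52**, R5539 (1995); V. V. Ponomarenko, *ibid.* **52**, R8666 (1995); I. Safi and H. J. Schulz, *ibid.* **52**, R17040 (1995).

[4] V. V. Ponomarenko and N. Nagaosa, Phys. Rev. Lett. **79**, 1714 (1997); A. A. Odintsov, Y. Tokura and S. Tarucha, Phys. Rev. B **56**, R12729 (1997).

[5] M. Mori, M. Ogata and H. Fukuyama, J. Phys. Soc. Jpn. **66**, 3363 (1997); O. A. Starykh and D. L. Maslov, Phys. Rev. Lett. **80**, 1694 (1998).

[6] V. V. Ponomarenko and N. Nagaosa, Phys. Rev. Lett. **81**, 2304 (1998), cond-mat/9711167.

[7] V. V. Ponomarenko and N. Nagaosa, Phys. Rev. Lett. **83**, 1822 (1999), cond-mat/9806136.

[8] I. V. Krive *et al.*, cond-mat/9911103.

[9] M. Garst, D. S. Novikov, A. Stern and L. I. Glazman, arXiv:0708.0545; P. P. Aseev, D. Loss and J. Klinovaja, arXiv:1803.07359.

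[10] C. Garban, arXiv:2312.04536.

[11] K. H. Kjaer and H. J. Hilhorst, J. Stat. Phys. **28**, 621 (1982); J. Fröhlich and B. Zegarlinski, *ibid.* **63**, 455 (1991).

[12] W. Kohn, Phys. Rev. **133**, A171 (1964).

[13] Z. Bajnok, L. Palla and G. Takács, hep-th/0106069 and hep-th/0412192.

[14] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); A. Messager, S. Miracle-Solé and C. Pfister, *ibid.* **58**, 19 (1978); J. Fröhlich and Y. M. Park, *ibid.* **59**, 235 (1978).

[15] F. J. Dyson, Commun. Math. Phys. **12**, 91 (1969).

[16] M. Gaudin, J. Phys. (Paris) **46**, 1027 (1985); P. J. Forrester and M. L. Rosinberg, Int. J. Mod. Phys. B **4**, 943 (1990).

[17] F. Guinea, Phys. Rev. B **32**, 7518 (1985); C. L. Kane and M. P. A. Fisher, *ibid.* **46**, 15233 (1992).

[18] S. Karlin and Y. Rinott, J. Multivariate Anal. **10**, 467 (1980).

[19] R. F. Dashen, B. Hasslacher and A. Neveu, Phys. Rev. D **11**, 3424 (1975).
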